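\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}_K}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tu}{\widetilde{u}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of optimal decay]{A short proof of the optimal decay\\
of fractional Allen--Cahn layers\\ with degenerate wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay estimates of De~Pas, Dipierro and Valdinoci for the heteroclinic minimizer of a nonlocal Allen--Cahn energy with a degenerate, possibly oscillatory, double-well potential. Each estimate is obtained by evaluating an equation at one point, where a power-weighted function is extremal. No global barrier is needed, and the restriction on the oscillation of the potential disappears.

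We also give a short proof of their optimality theorem, and extend it from the fractional Laplacian to all even kernels comparable to it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
This note concerns the rate at which one-dimensional minimizers of
\[
\Ec(u;\Omega):=\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u(x))\,dx
\]
approach the pure phases~$\pm1$. The framework is that of~\cite{DDV}. For some $s\in(0,1)$ and $0<\lambda\le\Lambda$, the measurable kernel~$K$ satisfies, for a.e.~$h\in\R$,
\begin{gather}
K(h)=K(-h),\tag{K1}\label{K1}\\
\lambda|h|^{-1-2s}\le K(h)\le\Lambda|h|^{-1-2s}.\tag{K2}\label{K2}
\end{gather}
The existence theory for minimizers uses one more condition, which plays no role in our proofs:
\begin{equation}\tag{K3}\label{K3}
\limsup_{\sigma\nearrow1}\,(1-\sigma)^{\epsilon-1}\Big(\sup_{h\ne0}\frac{K(\sigma h)}{K(h)}-1\Big)\le0\quad\text{for every }\epsilon\in(0,1).
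\end{equation}
The hypotheses on the potential $W:\R\to[0,+\infty)$ are
\begin{gather}
W\in C^{2,\vartheta}_{\rm loc}(\R)\text{ for some }\vartheta>0,\qquad W(\pm1)=W'(\pm1)=0,\tag{W1}\label{W1}\\
W>0\text{ in }(-1,1),\tag{W2}\label{W2}\\
\begin{cases}
c_1(1+t)^{\alpha-2}\le W''(t)\le c_2(1+t)^{\beta-2}&\text{for }t\in(-1,-1+\mu],\\
c_3(1-t)^{\gamma-2}\le W''(t)\le c_4(1-t)^{\delta-2}&\text{for }t\in[1-\mu,1),
\end{cases}\tag{W3}\label{W3}
\end{gather}
where $c_1,\dots,c_4>0$, $\mu\in(0,1)$, $\alpha\ge\beta\ge2$ and $\gamma\ge\delta\ge2$.

\subsection{Main results}
Write $\Delta_hf(x):=f(x+h)+f(x-h)-2f(x)$ and
\[
L_Kf(x):=\mathrm{PV}\int_\R\big(f(y)-f(x)\big)K(x-y)\,dy=\int_0^{+\infty}\Delta_hf(x)\,K(h)\,dh.
\]
Our H\"older norms on~$\R$ include the supremum norms of the function and of its derivatives. Thus, for $\theta>0$, the last integral converges absolutely if $f\in C^{2s+\theta}(\R)$, and it can be differentiated under the integral sign if $f\in C^{1+2s+\theta}(\R)$. Critical points of~$\Ec$ solve
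\begin{equation}\label{EL}
L_Ku=W'(u)\quad\text{in }\R.
\end{equation}

\begin{defn}
Let $\X$ be the set of $u\in L^1_{\rm loc}(\R)$ with $u(x)\to\pm1$ as $x\to\pm\infty$.

We call $u$ a \emph{class~A minimizer} if, for every bounded interval~$\Omega$, the energy $\Ec(u;\Omega)$ is finite and does not exceed $\Ec(u+\phi;\Omega)$ for any $\phi\in C_0^\infty(\Omega)$.

A \emph{layer solution} is a strictly increasing solution $u\in\X$ of~\eqref{EL} that belongs to $C^{1+2s+\theta}(\R)$ for some $\theta>0$.
\end{defn}

For nondegenerate wells, layers and their decay were studied in~\cite{PSV,CP}. The degenerate case was treated by De~Pas, Dipierro, Piccinini and Valdinoci~\cite{DPDV}. The qualitative part of their theorem provides the ``nontrivial class~A minimizer'' whose decay is the subject of~\cite{DDV}.

\begin{theorem}[part of Theorem~1.5 in~\cite{DPDV}]\label{known}
Under \eqref{K1}--\eqref{K3} and \eqref{W1}--\eqref{W3}, the set $\X$ contains exactly one class~A minimizer up to translations, and this minimizer is a layer solution.
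\end{theorem}

This statement carries no restriction on the exponents.\footnote{The condition $\max\{(\alpha-2)(\alpha-\beta),(\gamma-2)(\gamma-\delta)\}<1$ appears when the result is recalled in~\cite[Theorem~1.3]{DDV}. In~\cite[Theorem~1.5]{DPDV} it is imposed only for the final assertion, an upper bound on the derivative, which we do not use.} It is the only result that we quote, and it is also the starting point of the proof in~\cite{DDV}. We use none of the decay estimates of~\cite{DPDV}.

Our first result contains the main theorem of De~Pas, Dipierro and Valdinoci, \cite[Theorem~1.4]{DDV}. They obtain the same bounds for the minimizer under the additional assumption
\begin{equation}\label{gap}
\max\{\alpha-\beta,\gamma-\delta\}<1.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{K1}, \eqref{K2}, \eqref{W1} and \eqref{W3}, and let $\bar u$ be a layer solution. Then, for some $C_1$, $C_2$, $R>0$,
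\begin{align}
&\begin{dcases}
1+\bar u(x)\ge C_1|x|^{-\frac{2s}{\beta-1}}&\text{for }x\le-R,\\
1-\bar u(x)\ge C_1|x|^{-\frac{2s}{\delta-1}}&\text{for }x\ge R,
\end{dcases}\label{lower}\\
&\begin{dcases}
\bar u'(x)\le C_2|x|^{-\left(1+\frac{2s(\beta-\alpha+1)}{\beta-1}\right)}&\text{for }x\le-R,\\
\bar u'(x)\le C_2|x|^{-\left(1+\frac{2s(\delta-\gamma+1)}{\delta-1}\right)}&\text{for }x\ge R.
\end{dcases}\label{upper}
\end{align}
In particular, these bounds hold for the class~A minimizer of Theorem~\ref{known}.
\end{theorem}

The second result contains the optimality theorem \cite[Theorem~1.5]{DDV}, which deals with $K(h)=|h|^{-1-2s}$ and with exponents satisfying \eqref{gap} and $\min\{\beta,\delta\}\ge5$. In the notation of that theorem, we obtain $C_1=C_2=1$ and $z_k=x_k$.

\begin{theorem}\label{optimal}
Let $K$ satisfy \eqref{K1} and \eqref{K2}, and let $\alpha\ge\beta>2$ and $\gamma\ge\delta>2$. Then one can find a potential $W$ satisfying \eqref{W1}--\eqref{W3} with these exponents, a layer solution~$\tu$, and sequences $x_k$, $y_k\to+\infty$ such that
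\begin{equation}\label{equalities}
\begin{aligned}
1-\tu(x_k)&=x_k^{-\frac{2s}{\gamma-1}},&\qquad 1+\tu(-x_k)&=x_k^{-\frac{2s}{\alpha-1}},\\
1-\tu(y_k)&=y_k^{-\frac{2s}{\delta-1}},&1+\tu(-y_k)&=y_k^{-\frac{2s}{\beta-1}},\\
\tu'(x_k)&=x_k^{-\left(1+\frac{2s(\gamma-\delta+1)}{\gamma-1}\right)},&\tu'(-x_k)&=x_k^{-\left(1+\frac{2s(\alpha-\beta+1)}{\alpha-1}\right)}.
\end{aligned}
\end{equation}
\end{theorem}

The second line shows that \eqref{lower} is sharp. The first and third lines do the same for the upper bound on $1-|\bar u|$ and the lower bound on $\bar u'$ in~\cite{DPDV}. We do not address the sharpness of \eqref{upper} for oscillatory potentials, which is left open in~\cite[Remark~1.6]{DDV}.

\medskip

Let us compare the proofs. In~\cite{DDV}, the bound \eqref{lower} comes from a piecewise defined barrier on the whole line and a sliding argument. The bound \eqref{upper} needs a second barrier with small integral, an asymptotic analysis of $L_K$ on it, and a second sliding argument. Condition \eqref{gap} is what makes the second barrier integrable.

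Here we minimize $x^A(1-\bar u+\epsilon)$ and maximize $x^q(\bar u'-\epsilon)$, where $A$ and $q$ are the exponents to be proved. Extremality is used only for the interactions near the extremal point. The distant interactions are estimated on the solution itself: $1-\bar u$ is bounded away from zero on the negative half-line, and $\int_\R\bar u'=2$. Hence there is no barrier to construct, and $x^{-q}$ need not be integrable. Touching by a negative power and splitting the operator at the contact point are known devices. We borrow them from the local maximum principle of Caffarelli and Silvestre \cite[Theorem~5.1]{CaffS} and the nonlinear maximum principles of Constantin and Vicol~\cite{CV}.

For Theorem~\ref{optimal} we keep the plan of~\cite{DDV}: prescribe a profile that alternates between two decay rates and is nearly flat along a sequence, and then read the potential off the equation (for this last step see also \cite{DPV,DDV2}). Two things shorten the argument. In logarithmic variables the profile is given by a single formula, and the H\"older continuity of $W''$ follows by interpolation from a crude bound on~$W'''$. The double-well shape of $W$ comes from a Hamiltonian identity. Such identities are known, see \cite{CabS} for the fractional Laplacian and \cite{BS} for convolution operators, and we prove the version we need in a few lines.

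\subsection{Organization of the paper}
Section~\ref{sec:point} contains the only lemma needed for Theorem~\ref{main}, which is proved in Section~\ref{sec:main}. Section~\ref{sec:towards} prepares the example, and Section~\ref{sec:opt} proves Theorem~\ref{optimal}. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $x$, $z$, $h$, $k$ or~$\epsilon$.

\section{Two pointwise estimates for $L_K$}\label{sec:point}

For every $r>0$ we can write
\begin{equation}\label{split}
L_Kf(z)=\int_0^r\Delta_hf(z)K(h)\,dh+\int_{|y-z|>r}f(y)K(y-z)\,dy-f(z)\int_{|h|>r}K(h)\,dh.
\end{equation}
By \eqref{K2}, the last integral lies between $\frac\lambda s r^{-2s}$ and $\frac\Lambda s r^{-2s}$.

\begin{lemma}\label{contact}
Let $f\in C^{2s+\theta}(\R)$ be nonnegative and let $q$, $z$, $\epsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item If $z$ minimizes $x^q(f(x)+\epsilon)$ over $[z/2,3z/2]$, then
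\[
z^{2s}L_Kf(z)\ge\frac{\lambda}{2s}\inf_{(-\infty,0]}f-\frac{4\Lambda}{s}f(z).
\]
\item If $z$ maximizes $x^q(f(x)-\epsilon)$ over $[z/2,3z/2]$, then
\[
z^{1+2s}L_Kf(z)\le C\|f\|_{L^1(\R)},
\]
where $C$ depends only on $q$, $s$, $\lambda$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(x):=(z/x)^q$ and $C_q:=2^{q+2}q(q+1)$. On $[z/2,3z/2]$ we have $0\le P''\le C_qz^{-2}$, and so
\[
0\le\Delta_hP(z)\le C_qh^2z^{-2}\quad\text{for }0<h\le z/2.
\]

(i) On this interval $f+\epsilon\ge(f(z)+\epsilon)P$, with equality at~$z$. Hence $\Delta_hf(z)\ge0$ for $0<h\le z/2$. The claim follows from \eqref{split} with $r=z/2$, keeping only the half-line $y<0$ in the second integral.

(ii) Now $f-\epsilon\le(f(z)-\epsilon)P$, with equality at~$z$. Hence $\Delta_hf(z)\le C_qf(z)h^2z^{-2}$ for $0<h\le z/2$. For $r=\rho z$ with $\rho\in(0,1/2]$, formula \eqref{split} gives
\[
L_Kf(z)\le\left(\frac{C_q\Lambda\rho^2}{2-2s}-\frac\lambda s\right)\frac{f(z)}{r^{2s}}+\frac{\Lambda\|f\|_{L^1(\R)}}{r^{1+2s}}.
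\]
It suffices to fix $\rho$ so small that the bracket is negative.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The function $-\bar u(-x)$ is a layer solution for the potential $W(-t)$, for which $(\alpha,\beta)$ and $(\gamma,\delta)$ are exchanged. So it is enough to prove the estimates at~$+\infty$.

The function $v:=1-\bar u$ is positive, decreasing, and tends to $0$ at~$+\infty$. Set $A:=\frac{2s}{\delta-1}$ and fix $R\ge2$ such that
\[
v(R)\le\min\left\{\mu,\frac{\lambda v(0)}{16\Lambda}\right\}.
\]

\subsection{Proof of \eqref{lower}}
By \eqref{EL}, \eqref{W1} and \eqref{W3},
\[
L_Kv=-W'(\bar u)=\int_{\bar u}^1W''(t)\,dt\le c_4v^{\delta-1}\quad\text{in }[R,+\infty).
\]
Given $\epsilon>0$, the function $x^A(v(x)+\epsilon)$ tends to $+\infty$, so it attains its minimum over $[1,+\infty)$ at some point~$z$. If $z\le R$, then $z^Av(z)\ge v(R)$. If $z>R$, Lemma~\ref{contact}(i) yields
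\[
c_4\big(z^Av(z)\big)^{\delta-1}\ge z^{2s}L_Kv(z)\ge\frac{\lambda v(0)}{2s}-\frac{4\Lambda v(R)}{s}\ge\frac{\lambda v(0)}{4s}.
\]
In both cases $z^Av(z)\ge C_1$, with $C_1>0$ independent of~$\epsilon$. Thus $x^A(v(x)+\epsilon)\ge C_1$ for all $x\ge1$, and \eqref{lower} follows as $\epsilon\searrow0$.

\subsection{Proof of \eqref{upper}}
The function $w:=\bar u'\in C^{2s+\theta}(\R)$ is nonnegative and has integral~$2$. Being uniformly continuous, it tends to $0$ at infinity. Put
\[
q:=1+2s-A(\gamma-2)=1+\frac{2s(\delta-\gamma+1)}{\delta-1}.
\]
If $q\le0$, then \eqref{upper} holds because $w$ is bounded, so let $q>0$. Differentiating \eqref{EL}, and using \eqref{W3} and \eqref{lower}, we get
\[
x^{1+2s}L_Kw=x^{1+2s}W''(\bar u)\,w\ge c_3x^{1+2s}v^{\gamma-2}w\ge c\,x^qw\quad\text{in }[R,+\infty).
\]
Given $\epsilon>0$, the function $x^q(w(x)-\epsilon)$ tends to $-\infty$, so it attains its maximum over $[1,+\infty)$ at some point~$z$. If $z\le R$, then $z^qw(z)\le R^q\|w\|_{L^\infty(\R)}$. If $z>R$, Lemma~\ref{contact}(ii) yields
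\[
c\,z^qw(z)\le z^{1+2s}L_Kw(z)\le 2C.
\]
In both cases $z^qw(z)\le C_2$, with $C_2$ independent of~$\epsilon$. Thus $x^q(w(x)-\epsilon)\le C_2$ for all $x\ge1$, and \eqref{upper} follows as $\epsilon\searrow0$. This proves Theorem~\ref{main}.\qed

\section{Towards the optimality result}\label{sec:towards}

\subsection{An oscillating tail}
The next lemma provides the distance of $\tu$ from one well.

\begin{lemma}\label{tail}
Let $\gamma\ge\delta>2$, $A:=\frac{2s}{\delta-1}$ and $B:=\frac{2s}{\gamma-1}$. Let $N$ be any sufficiently large number and, for integers $k\ge1$, set
\[
x_k:=\exp\big(e^{Nk}\big),\qquad y_k:=\exp\big(e^{N(k+1/2)}\big).
\]
Then there is a smooth $v:(1,+\infty)\to(0,1)$ with $v'<0$ such that, for $x\ge e$ and $k\ge1$,
\begin{gather}
|v^{(j)}(x)|\le C(j)\,x^{-B-j}\quad\text{for all }j\ge0,\label{t1}\\
c\,v(x)^{\gamma-2}\le\frac{x^{-1-2s}}{|v'(x)|}\le C\,v(x)^{\delta-2},\label{t2}\\
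v(x_k)=x_k^{-B},\qquad v(y_k)=y_k^{-A},\qquad|v'(x_k)|=x_k^{-1-B(\gamma-\delta+1)}.\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
Choose a smooth $1$-periodic $\chi:\R\to[0,1]$ with $\chi=0$ on $[-1/4,1/4]$ and $\chi(1/2)=1$. Choose also $\psi\in C_0^\infty((-1,1))$ with
\[
\psi(0)=0,\qquad\psi'(0)=1,\qquad-B/2\le\psi'\le1
\]
(take $\psi'$ even, with zero mean and a narrow peak at the origin). Put
\[
t_k:=\ln x_k,\qquad I_k:=[t_k-1,t_k+1],\qquad\eta_k:=x_k^{-B(\gamma-\delta)}\in(0,1].
\]
We define $v(x):=e^{-g(\ln x)}$, where
\begin{equation}\label{defg}
g(t):=Bt+(A-B)\,t\,\chi\Big(\frac{\ln t}{N}\Big)+\sum_{k\ge1}(\eta_k-B)\,\psi(t-t_k)\quad\text{for }t>0.
\end{equation}
Here $N\ge4$ is so large that $(A-B)\|\chi'\|_{L^\infty(\R)}\le NB/2$.

For $t\in I_k$ we have $|N^{-1}\ln t-k|\le N^{-1}\ln2<1/4$. So the intervals $I_k$ are disjoint, they contain none of the points $\ln y_j$, and the middle term of \eqref{defg} vanishes on them. Consequently,
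\begin{equation}\label{gprime}
g'=\begin{cases}
B+(A-B)(\chi+\chi'/N)\ge B/2&\text{outside }\bigcup_kI_k,\\
B(1-\psi')+\eta_k\psi'\ge\min\{B/2,\eta_k\}\ge c\,\eta_k&\text{in }I_k,
\end{cases}
\end{equation}
with the same arguments of $\chi$ and $\psi$ as in~\eqref{defg}. Indeed, in the second line $g'$ is a convex combination of $B$ and $\eta_k$ where $\psi'\ge0$, and $g'\ge B+\psi'$ where $\psi'<0$.

Since $g(0^+)=0$ and $-xv'(x)=g'(\ln x)\,v(x)$, we obtain $0<v<1$ and $v'<0$. The identities $g(t_k)=Bt_k$, $g(\ln y_k)=A\ln y_k$ and $g'(t_k)=\eta_k$ give~\eqref{t3}.

On $[1,+\infty)$ we have $Bt-C\le g(t)\le At+C$, and each derivative of $g$ of positive order is bounded. Therefore
\begin{equation}\label{between}
c\,x^{-A}\le v(x)\le Cx^{-B}\quad\text{for }x\ge e,
\end{equation}
and the chain rule gives~\eqref{t1}.

Finally, up to renaming the constants, \eqref{t2} is equivalent to
\[
c\,\big(x^Av(x)\big)^{1-\delta}\le g'(\ln x)\le C\big(x^Bv(x)\big)^{1-\gamma}.
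\]
The right inequality follows from \eqref{between} and the boundedness of~$g'$. The left one follows from \eqref{gprime} and \eqref{between} when $\ln x\notin\bigcup_kI_k$. When $\ln x\in I_k$, we have $v(x)\ge c\,x^{-B}$ and $x\ge x_k/e$, so that
\[
\big(x^Av(x)\big)^{1-\delta}\le Cx_k^{-(A-B)(\delta-1)}=C\eta_k,
\]
and \eqref{gprime} applies again.
\end{proof}

\subsection{Properties of increasing profiles}
The following two facts will turn a profile into a potential.

\begin{lemma}\label{profile}
Let $u\in\X$ be smooth, with bounded derivatives and $u'>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a positive function $H$ with $H'=u'L_Ku$ and $H(x)\to0$ as $|x|\to+\infty$.
\item If $|x|u'(x)+|x|^3|u'''(x)|\to0$ as $|x|\to+\infty$, then $c\le|x|^{1+2s}L_Ku'(x)\le C$ for large~$|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $h>0$ let
\[
H_h(x):=\int_{x-h}^xu'(t)\big(u(t+h)-u(x)\big)\,dt.
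\]
Differentiating, we find $H_h'(x)=u'(x)\,\Delta_hu(x)$. Moreover,
\[
0<H_h(x)\le\big(u(x)-u(x-h)\big)\big(u(x+h)-u(x)\big).
\]
Thus $H_h(x)\to0$ as $|x|\to+\infty$, and $H_h+|H_h'|\le C\min\{1,h^2\}$. By dominated convergence, $H:=\int_0^{+\infty}H_h\,K(h)\,dh$ has the required properties.

(ii) Use \eqref{split} with $f=u'$, $z=x$ and $r=|x|/2>1$. The first and third terms are $o(|x|^{-1-2s})$ by hypothesis. The second term is at most $2\Lambda r^{-1-2s}$, since $\int_\R u'=2$. Restricting it to $y\in[-1,1]$ shows that it is at least $\lambda(u(1)-u(-1))(2|x|)^{-1-2s}$.
\end{proof}

\section{Proof of Theorem~\ref{optimal}}\label{sec:opt}

Apply Lemma~\ref{tail}, with the same~$N$, to the pairs $(\gamma,\delta)$ and $(\alpha,\beta)$, and call the resulting functions $v_+$ and~$v_-$. Since $-1+v_-(e)<0<1-v_+(e)$, there is a smooth function $\tu$ with $\tu'>0$ in~$\R$ such that
\[
\tu(x)=1-v_+(x)\quad\text{and}\quad\tu(-x)=-1+v_-(x)\qquad\text{for }x\ge e.
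\]
Then \eqref{equalities} is exactly~\eqref{t3}. By \eqref{t1}, both parts of Lemma~\ref{profile} apply to~$\tu$. With $H$ as in that lemma, define
\[
W(t):=\begin{cases}
H\big(\tu^{-1}(t)\big)&\text{if }|t|<1,\\
(|t|-1)^3&\text{if }|t|\ge1.
\end{cases}
\]
This function is continuous, vanishes at $\pm1$ and is positive elsewhere, so \eqref{W2} holds.

All derivatives of $\tu$ are bounded, hence so are all the functions $(L_K\tu)^{(j)}=L_K\tu^{(j)}$. In particular $W$ is smooth in $(-1,1)$, and differentiating $W(\tu)=H$ gives
\begin{equation}\label{derivatives}
W'(\tu)=L_K\tu,\qquad W''(\tu)=\frac{L_K\tu'}{\tu'},\qquad W'''(\tu)=\frac{\tu'L_K\tu''-\tu''L_K\tu'}{(\tu')^3}.
\end{equation}
The first identity says that $\tu$ is a layer solution. The second, together with Lemma~\ref{profile}(ii) and \eqref{t2}, gives~\eqref{W3}.

It remains to check~\eqref{W1}. By dominated convergence $L_K\tu(x)\to0$ as $|x|\to+\infty$, so $W'(t)\to0$ as $t\to\pm1$. Also $W''(t)\to0$ as $t\to\pm1$, by \eqref{W3} and because $\beta$, $\delta>2$. Hence $W\in C^2(\R)$ and $W'(\pm1)=W''(\pm1)=0$.

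For the H\"older continuity of $W''$, note that the function in Lemma~\ref{tail} satisfies
\[
|v'(x)|\ge c\,x^{-1-2s}\ge c\,v(x)^{(1+2s)/B}\quad\text{for }x\ge e,
\]
by \eqref{t2} and~\eqref{t1}. So $\tu'\ge c\,(1-|\tu|)^p$ in $\R$ for some $p\ge1$. Set $d(t):=1-|t|$ and $a:=\min\{\beta,\delta\}-2>0$. The last numerator in \eqref{derivatives} is bounded, and therefore
\[
|W''|\le Cd^{\,a}\quad\text{and}\quad|W'''|\le Cd^{-3p}\qquad\text{in }(-1,1).
\]
Let $t$, $t'\in(-1,1)$ with $\ell:=|t-t'|\in(0,1]$. If $d(t)$ and $d(t')$ are both at least $\ell^{1/(6p)}$, then so is $d$ on the segment between $t$ and~$t'$, and the second bound gives $|W''(t)-W''(t')|\le C\ell^{1/2}$. Otherwise both are at most $2\ell^{1/(6p)}$, and the first bound gives $|W''(t)-W''(t')|\le C\ell^{a/(6p)}$.

Thus $W''$ is H\"older continuous on $[-1,1]$. It is Lipschitz continuous on $\{|t|\ge1\}$, so \eqref{W1} holds and Theorem~\ref{optimal} is proved.\qed

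\begin{thebibliography}{99}

\bibitem{BS} B.~Bakker and A.~Scheel, \emph{Spatial Hamiltonian identities for nonlocally coupled systems}, Forum Math. Sigma \textbf{6} (2018), e22.

\bibitem{CabS} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem{CaffS} L.~Caffarelli and L.~Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. (2) \textbf{174} (2011), 1163--1187.

\bibitem{CV} P.~Constantin and V.~Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem{CP} M.~Cozzi and T.~Passalacqua, \emph{One-dimensional solutions of non-local Allen--Cahn-type equations with rough kernels}, J.~Differential Equations \textbf{260} (2016), 6638--6696.

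\bibitem{DPDV} F.~De~Pas, S.~Dipierro, M.~Piccinini and E.~Valdinoci, \emph{Heteroclinic connections for fractional Allen--Cahn equations with degenerate potentials}, arXiv:2505.20054 (2025).

\bibitem{DDV} F.~De~Pas, S.~Dipierro and E.~Valdinoci, \emph{Optimal decay of heteroclinic solutions of the fractional Allen--Cahn equation with a degenerate potential}, arXiv:2604.06721 (2026).

\bibitem{DDV2} F.~De~Pas, S.~Dipierro and E.~Valdinoci, \emph{Reconstructing double-well potentials from transition layers in long-range phase coexistence models}, arXiv:2604.06717 (2026).

\bibitem{DPV} S.~Dipierro, G.~Palatucci and E.~Valdinoci, \emph{Dislocation dynamics in crystals: a macroscopic theory in a fractional Laplace setting}, Comm. Math. Phys. \textbf{333} (2015), 1061--1105.

\bibitem{PSV} G.~Palatucci, O.~Savin and E.~Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 673--718.

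\end{thebibliography}

\end{document}
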